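# The exact extent of the failure of Carlson's theorem on the imaginary axis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saksman and Seip showed that Carlson's mean value theorem for bounded Dirichlet series can fail on the imaginary axis. We determine all the ways in which it can fail. Given the interior value distribution $\nu$ of the series, the limiting value distributions on the axis form a continuum of measures whose logarithmic potentials lie between those of $\nu$ and of a harmonic measure determined by $\nu$. Every such continuum occurs, even for an entire function involving only the primes 2 and 3.

## 1. Introduction

Let $\mathscr H^\infty$ be the space of Dirichlet series $f(s)=\sum a_nn^{-s}$ that converge to a bounded function in $\mathbb C_+=\{\operatorname{Re}s>0\}$. Fix either $I_T=[0,T]$ or $I_T=[-T,T]$; all results hold for both conventions unless one is specified.

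The *interior distribution* $\nu_f$ is the probability measure defined by
$$\int\varphi\,d\nu_f=\lim_{\sigma\to0^+}\lim_{T\to\infty}\frac1{|I_T|}\int_{I_T}\varphi(f(\sigma+it))\,dt,\qquad \varphi\in C(\mathbb C).$$
It is the distribution of the Bohr lift of $f$ on $\mathbb T^\infty$ [4, Lemma 2.3]. Thus $\|f\|_p^p=\int|z|^p\,d\nu_f$, $\|f\|_2^2=\sum|a_n|^2$, and $\|f\|_\infty=\max\{|z|:z\in\operatorname{supp}\nu_f\}$.

Let $\mu_{f,T}$ be the distribution of the boundary values $f(it)$ for $t$ uniformly distributed in $I_T$. Let $K_f$ be the set of weak limit points of $\mu_{f,T}$ as $T\to\infty$. A boundary version of Carlson's theorem for all test functions would say that $K_f=\{\nu_f\}$.

### Previous results

Saksman and Seip [12, Theorem 1] constructed an $f\in\mathscr H^\infty$ for which the mean of $|f(it)|^2$ does not exist. They also constructed singular inner functions in $\mathscr H^\infty$ with arbitrarily small $\|f\|_2$.

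Brevig, Kouroupis and Perfekt [4, Theorem 1.3] state these examples for every $1\le p<\infty$, and point out a related example of Besicovitch. They also show that, for each $\varepsilon>0$, the averaged counting function of some $f:\mathbb C_+\to\mathbb D$ has no limit at quasi-every $\xi$ with $\varepsilon<|\xi|<1$ [4, Theorem 1.7]. They ask for a version with $\varepsilon=0$. In the positive direction, Carlson's formula holds on the axis for uniformly continuous $f$, and for almost every vertical limit of any $f$; see [3, 4, 13].

A related problem is to describe the single measure induced by a bounded analytic function on the unit circle. Sundberg [15] found necessary conditions of the type (A) below and conjectured that his conditions are sufficient. Bishop [2] settled the rotation invariant case. That problem is also the subject of a recent preprint of Fu, Li and Zhang [6]. I claim no novelty for the part of Theorem 1 that concerns $\nu$ alone, and no result of [2, 6, 15] is used below.

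### New results

For a compactly supported probability measure $\mu$, put
$$U_\mu(w)=\int\log|z-w|\,d\mu(z).$$
"Quasi-everywhere" (q.e.) means outside a polar set. Given such a measure $\nu$, put $a=\int z\,d\nu$ and $\ell(w)=\log|w-a|$, and consider the following condition.

**(A)** $U_\nu\ge\ell$, $U_\nu$ is bounded below, and $U_\nu$ is continuous at quasi-every point.

Let $U_*$ be the largest lower semicontinuous minorant of $U_\nu$. Under (A), the set
$$\Omega_\nu=\{w:U_*(w)>\ell(w)\}$$
is a bounded domain containing $a$ (Lemma 6). Let $\omega_\nu$ be its harmonic measure at $a$.

**Theorem 1.** *Let $\nu$ be a compactly supported probability measure on $\mathbb C$, and let $K$ be a set of such measures. There is a nonconstant $f\in\mathscr H^\infty$ with $\nu_f=\nu$ and $K_f=K$ if and only if (A) holds and*

**(B)** *$U_\nu\le U_\mu\le U_{\omega_\nu}$ for every $\mu\in K$;*

**(C)** *$K$ is nonempty, weakly compact and connected.*

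*In that case $f$ can be chosen to be entire, and of the form $F(2^{-s},3^{-s})$ in $\mathbb C_+$ with $F\in H^\infty(\mathbb D^2)$.*

The examples in [12] come from singular boundary measures. Theorem 1 shows that boundary singularities are never needed. For inner functions, we can prescribe the whole interior distribution.

**Theorem 2.** *If $\nu$ satisfies (A) and $\Omega_\nu=\mathbb D$, there is $f\in\mathscr H^\infty$ with $\nu_f=\nu$ and $|f(it)|=1$ for almost every $t$. If $a\ne0$, then $f$ can be chosen zero-free, hence singular inner.*

To recover [12, Theorem 1(ii)], take a small $a\neq0$. Give weight $\varepsilon$ to the harmonic measure of $\mathbb D$ at $a$, and weight $1-\varepsilon$ to the uniform measure on a small circle about $a$.

Question 1 of [12] asks which functions occur as $|f(it)|$. We do not answer that pointwise question, but we answer its distributional form.

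**Corollary 3.** *Let $\alpha$ be a probability measure on $[0,1]$ and $\mathcal K$ a set of such measures. They are the images of $\nu_f$ and $K_f$ under $z\mapsto|z|$, for some $f\in\mathscr H^\infty$ with $\|f\|_\infty=1$, if and only if $1\in\operatorname{supp}\alpha$, $\int\log x\,d\alpha>-\infty$, $\mathcal K$ satisfies (C), and*
$$\int\log\max(x,r)\,d\beta(x)\ge\int\log\max(x,r)\,d\alpha(x)\qquad(\beta\in\mathcal K,\ 0<r<1).$$

**Corollary 4.** *(a) Fix $0<p<\infty$. The triples*
$$\Big(\|f\|_p^p,\ \liminf_{T\to\infty}\frac1{|I_T|}\int_{I_T}|f(it)|^pdt,\ \limsup_{T\to\infty}\frac1{|I_T|}\int_{I_T}|f(it)|^pdt\Big)$$
*with $f\in\mathscr H^\infty$ and $\|f\|_\infty=1$ are exactly the $(b_0,b_1,b_2)$ with $0<b_0\le b_1\le b_2\le1$. Each is attained by an entire function.*

*(b) Let $\nu$ satisfy (A). Carlson's formula holds on the imaginary axis for every $f$ with $\nu_f=\nu$ if and only if $\nu=\omega_\nu$.*

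The last corollary answers the question from [4]. Put
$$N_f(\xi,T)=\frac\pi T\sum_{\substack{s\in\mathbb C_+,\ f(s)=\xi\\|\operatorname{Im}s|<T}}\operatorname{Re}s.$$

**Corollary 5.** *There is an entire $f\in\mathscr H^\infty$ mapping $\mathbb C_+$ into $\mathbb D$ such that, for quasi-every $\xi\in\mathbb D$,*
$$\limsup_{T\to\infty}N_f(\xi,T)-\liminf_{T\to\infty}N_f(\xi,T)\ge\frac{1-|\xi|^2}2 .$$

### Method

We construct polynomials on the bidisc by repeatedly attaching analytic discs. One family of discs, used in a thin tube around a long arc of the Kronecker line, sets the distribution along that arc. A second family, used elsewhere, moves the distribution on the torus towards $\nu$. A strict inequality between potentials absorbs the error made in the tube.

Several ideas are borrowed. Thin tubes come from [12], and the use of high powers of $z_1z_2$ from Rudin [10]. Approximation by discs through the Hahn–Banach theorem comes from Bu and Schachermayer [5]. Convergence by almost orthogonality is familiar from Aleksandrov's construction of inner functions [1]. Tracing a continuum by chains is as in Sigmund [14].

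## 2. Preliminaries

Write $m$ and $m_2$ for normalized Haar measure on $\mathbb T$ and $\mathbb T^2$. For a signed measure $\beta$ on $\mathbb C$, put
$$\|\beta\|=\sup\Big\{\Big|\int\varphi\,d\beta\Big|:|\varphi|\le1,\ \operatorname{Lip}\varphi\le1\Big\}.$$
This norm is at most the total variation, and it metrizes weak convergence of probability measures.

We use the following published results; see [8, 11] for (P1)–(P3).

**(P1)** For probability measures on a fixed compact set, $(\mu,w)\mapsto U_\mu(w)$ is jointly upper semicontinuous. If $\mu_j\to\mu$, then $\limsup_jU_{\mu_j}=U_\mu$ q.e. (the lower envelope theorem).

**(P2)** A subharmonic function on a bounded domain is nonpositive if it is bounded above and has nonpositive upper limit at quasi-every boundary point.

**(P3)** If $\omega$ is the harmonic measure of a bounded domain $\Omega$ at $a$, then $U_\omega$ is harmonic in $\Omega$, and $U_\omega\ge\ell$ with equality q.e. outside $\Omega$.

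**(P4)** (Rudin [9].) If $g$ is bounded, analytic and nonconstant in a disc or half-plane, then for quasi-every $w$ the inner factor of $g-w$ is a Blaschke product, possibly constant.

**(P5)** (Poletsky [7]; see also [5].) Let $\varphi$ be bounded, real and continuous on a domain $V\subset\mathbb C$. Let $u(w)$ be the infimum of $\int\varphi\circ g\,dm$ over all $g$ analytic near $\overline{\mathbb D}$ with $g(\overline{\mathbb D})\subset V$ and $g(0)=w$. Then $u$ is subharmonic in $V$.

**Lemma 6.** *Assume (A). Then $\Omega_\nu$ is a bounded domain containing $a$. For a compactly supported probability measure $\mu$, the inequalities in (B) are equivalent to*

**(B′)** *$U_\mu\ge U_\nu$ everywhere, and $U_\mu=\ell$ q.e. outside $\Omega_\nu$.*

*They hold for $\mu=\nu$, and they imply $\operatorname{supp}\mu\subset\overline{\Omega_\nu}$.*

*Proof.* The set $\Omega_\nu$ is open and contains $a$. Outside it, $U_\nu=U_*=\ell$ q.e., so $\nu$ satisfies (B′). The nonnegative function $U_\nu-\ell$ is harmonic near $\infty$ and vanishes at $\infty$. It therefore vanishes near $\infty$, so $\Omega_\nu$ is bounded. On a component of $\Omega_\nu$ not containing $a$, (P2) would give $U_\nu\le\ell$, which is impossible. So $\Omega_\nu$ is connected.

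By (P3), (B) implies (B′). Conversely, assume (B′). The function $U_\mu-U_{\omega_\nu}$ is subharmonic in $\Omega_\nu$ and at most $U_\mu-\ell$. By upper semicontinuity and (P2), it is nonpositive there. Hence $U_\mu\le U_{\omega_\nu}$ q.e., and so everywhere. The assertion about the support follows by taking Laplacians. ∎

## 3. Necessity in Theorem 1

Let $f\in\mathscr H^\infty$ be nonconstant and put $\nu=\nu_f$, so that $a=a_1$. For a character $\chi\in\mathbb T^\infty$, put $f_\chi(s)=\sum a_n\chi(n)n^{-s}$. We recall some standard facts [4, §2]. The map $(\chi,s)\mapsto f_\chi(s)$ is bounded and continuous on $\mathbb T^\infty\times\mathbb C_+$, and it tends uniformly to $a$ as $\operatorname{Re}s\to\infty$. The distribution $\nu_\sigma$ of $\chi\mapsto f_\chi(\sigma)$ is the limiting distribution of $t\mapsto f(\sigma+it)$, and $\nu_\sigma\to\nu$ as $\sigma\to0^+$.

**Proof of (A).** No $f_\chi$ is constant, so $(\chi,w)\mapsto\log|f_\chi-w|$ is continuous into $L^1_{\rm loc}(\mathbb C_+)$. For every $t$,
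$$J(\sigma,w):=U_{\nu_\sigma}(w)=\int_{\mathbb T^\infty}\log|f_\chi(\sigma+it)-w|\,d\chi. \tag{1}$$
This is subharmonic in $\sigma+it$ and independent of $t$, hence convex in $\sigma$. Being bounded above, it is nonincreasing in $\sigma$. For $w\ne a$ it tends to $\ell(w)$ as $\sigma\to\infty$.

The functions
$$v_n(w)=n\int_{1/n}^{2/n}J(\sigma,w)\,d\sigma$$
therefore increase with $n$ and satisfy $v_n\ge\ell$. Averaging (1) over $0\le t\le1$ shows that they are finite and continuous. They are potentials of probability measures tending to $\nu$. By (P1), the lower semicontinuous function $v=\sup v_n$ satisfies $v\le U_\nu$, with equality q.e. Hence $v\le U_*\le U_\nu$, and $U_\nu$ is continuous wherever $v=U_\nu$. Also $U_\nu\ge v_1\ge\ell$, and $v_1$ is bounded below. This proves (A).

We also have
$$f(\mathbb C_+)\subset\Omega_\nu. \tag{2}$$
Indeed, let $w\ne a$ be a value of $f$. By Hurwitz's theorem, $f_\chi$ takes the value $w$ in a fixed disc for all $\chi$ near the trivial character. So the Laplacian of (1) in $s$ is nonzero, and $J(\cdot,w)$ is not constant. Thus $U_*(w)\ge v(w)>\ell(w)$.

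**Proof of (B′).** Let $P_\sigma$ be the Poisson kernel of $\mathbb C_+$. If $\sup_x\int_x^{x+1}|g|<\infty$, then for fixed $\sigma>0$,
$$\int_{I_T}(P_\sigma*g-g)\,dt=\int_{\mathbb R} g\,(P_\sigma*1_{I_T}-1_{I_T})\,dt=O(\log T). \tag{3}$$
This holds because the last bracket is $O(\min\{(1+d)^{-1},Td^{-2}\})$ at distance $d$ from $\partial I_T$.

Let $\mu\in K_f$, and let $u$ be continuous and subharmonic on $\mathbb C$. With $g(t)=u(f(it))$ we have $u(f(\sigma+it))\le P_\sigma*g(t)$. Average over $I_T$, use (3), and let $\sigma\to0$. This gives
$$\int u\,d\nu\le\int u\,d\mu. \tag{4}$$
Taking $u(z)=\max(\log|z-w|,-M)$ and letting $M\to\infty$ yields $U_\nu\le U_\mu$.

By (2) and (P4), $f-w$ is outer for quasi-every $w\notin\Omega_\nu$. For such $w$, put $g(t)=\log|f(it)-w|$. Then
$$P_\sigma*g(t)=\log|f(\sigma+it)-w|,$$
which tends uniformly to the finite number $\ell(w)$ as $\sigma\to\infty$. Since $g$ is bounded above, it follows that $\sup_x\int_x^{x+1}|g|<\infty$. Now (3) gives $U_{\mu_{f,T}}(w)\to\ell(w)$. By (P1), $U_\mu=\ell$ q.e. outside $\Omega_\nu$.

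**Proof of (C).** The path $T\mapsto\mu_{f,T}$ is continuous in a compact metric space. So $K_f$ is a decreasing intersection of nonempty compact connected sets. ∎

## 4. Moving measures by analytic discs

A *kernel* on a bounded domain $V$ is a function
$$k(w,\zeta)=w+\sum_{j=1}^dc_j(w)\zeta^j,\qquad c_j\in C_c^\infty(V),\qquad k(V\times\overline{\mathbb D})\subset V.$$
It is defined for all $w\in\mathbb C$, and it is also a kernel on every larger domain. Let $k\alpha$ be the image of $\alpha\otimes m$ under $k$. This operation is linear, and $\|k\alpha\|\le C_k\|\alpha\|$ for signed measures $\alpha$. If $\alpha$ is nonatomic, then so is $k\alpha$, because $k(w,\cdot)$ is either nonconstant or identically $w$.

Kernels can be *patched*. Given finitely many kernels $k_i$ and disjoint compact sets $E_i\subset V$, choose $\rho_i\in C_c^\infty(V)$ with disjoint supports, $0\le\rho_i\le1$, and $\rho_i=1$ on $E_i$. Then
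$$w+\sum_i\big(k_i(w,\rho_i(w)\zeta)-w\big)$$
is a kernel that equals $k_i$ for $w\in E_i$.

**Lemma 7.** *Let $\alpha$ be a probability measure with compact support in $V$.*

*(a) For each real $\varphi\in C(\overline V)$ there is a subharmonic $u$ on $V$ with $\min\varphi\le u\le\varphi$ and*
$$\inf_k\int\varphi\,d(k\alpha)=\int u\,d\alpha.$$

*(b) Suppose $\alpha$ is nonatomic. Let $\beta$ be a probability measure with compact support in $V$ such that $U_\beta\ge U_\alpha$, with equality outside a compact subset of $V$. Then $\beta$ is a weak limit of measures $k\alpha$.*

*Proof.* (a) Put $\varphi_k(w)=\int\varphi(k(w,\zeta))\,dm(\zeta)$ and $u=\inf_k\varphi_k$. Every polynomial $g:\overline{\mathbb D}\to V$ with $g(0)=w_0$ has the form $k(w_0,\cdot)$. To see this, take $k(w,\zeta)=w-w_0+g(\rho(w)\zeta)$, where $\rho$ is a cutoff with $\rho(w_0)=1$ and sufficiently small support. So $u$ is the envelope in (P5) and is subharmonic. The bounds on $u$ are clear.

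The $\varphi_k$ are continuous, so by Lindelöf's theorem $u=\inf_i\varphi_{k_i}$ for some sequence $(k_i)$. Hence $\int\min_{i\le r}\varphi_{k_i}\,d\alpha\to\int u\,d\alpha$ as $r\to\infty$. Partition $V$ according to the first index attaining this minimum. Choose compact subsets of the pieces carrying nearly all the mass of $\alpha$, and patch. This proves "$\le$", and "$\ge$" is immediate.

(b) The weak closure $\mathcal C$ of $\{k\alpha\}$ is convex. Indeed, divide $\operatorname{supp}\alpha$ into finitely many Borel sets of small diameter, and split each into two parts of equal mass. By inner regularity, we get disjoint compact sets $E_1,E_2$ with each $\alpha|_{E_i}$ arbitrarily close to $\alpha/2$. Patching $k_1$ and $k_2$ on these sets approximates $(k_1\alpha+k_2\alpha)/2$.

For smooth subharmonic $u$ on $V$,
$$\int u\,d(\beta-\alpha)=\frac1{2\pi}\int(U_\beta-U_\alpha)\,\Delta u\,dA\ge0,$$
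where $dA$ is area measure. By mollification, $\int u\,d\alpha\le\int u\,d\beta$ for every bounded subharmonic $u$ on $V$. So (a) gives $\inf_k\int\varphi\,d(k\alpha)\le\int\varphi\,d\beta$ for every real $\varphi\in C(\overline V)$. The Hahn–Banach theorem yields $\beta\in\mathcal C$. ∎

From here through Section 6, $\nu$ satisfies (A), and $\Omega$ is either $\Omega_\nu$ or $\Omega_\nu$ with one point other than $a$ removed. The second option is used only for zero-free functions in Theorem 2.

For compact $L\subset\Omega$, let $\mathcal M(L)$ be the set of probability measures $\alpha$ on $L$ with $U_\alpha=\ell$ outside $L$. Call $\alpha$ *admissible* if it belongs to some $\mathcal M(L)$ and
$$U_\alpha<U_*\quad\text{at every point of }\Omega.$$

**Lemma 8.** *(a) The admissible measures in $\mathcal M(L)$ form a relatively open subset of $\mathcal M(L)$.*

*(b) Let $\alpha$ be admissible and nonatomic, let $\mu$ satisfy (B′), and let $\varepsilon>0$. There is a kernel $k$ on $\Omega$ with $\|k\alpha-\mu\|<\varepsilon$. If $\mu=\nu$, then $k\alpha$ can also be made admissible.*

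*Proof.* (a) The strict inequality is automatic on $\Omega\setminus L$. On $L$ it is an open condition, because $L$ is compact and $(\alpha,w)\mapsto U_\alpha(w)-U_*(w)$ is upper semicontinuous.

(b) The set
$$E=\{U_\nu\ne U_*\}\cup\{w\notin\Omega:U_\mu(w)\ne\ell(w)\}$$
is polar. Choose a subharmonic $h\not\equiv-\infty$ on $\mathbb C$ with $h=-\infty$ on $E$ and $h<0$ on $\overline\Omega$. For $\delta>0$, define
$$v_\delta=\max(U_\mu+\delta h,\ U_\alpha)\ \text{ on }\Omega,\qquad v_\delta=\ell\ \text{ outside }\Omega.$$
We have $U_\mu+\delta h<\ell$ on $\partial\Omega$, and hence near $\partial\Omega$ by upper semicontinuity. Also $U_\alpha=\ell$ near $\partial\Omega$. So $v_\delta$ is subharmonic on $\mathbb C$ and equals $\ell$ outside a compact subset of $\Omega$. It is therefore the potential of a probability measure $\beta_\delta$, and $\alpha,\beta_\delta\in\mathcal M(L)$ for some $L$ depending on $\delta$.

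On $\Omega$ we have $U_\alpha<U_*\le U_\mu$. So $v_\delta$ increases almost everywhere to $U_\mu$ as $\delta\downarrow0$, and consequently $\beta_\delta\to\mu$. Fix $\delta$ with $\|\beta_\delta-\mu\|<\varepsilon$, and choose a domain $V$ with $L\subset V$ and $\overline V\subset\Omega$. Lemma 7(b) gives kernels $k_j$ on $V$ with $k_j\alpha\to\beta_\delta$. This proves the first assertion.

If $\mu=\nu$, then $U_\nu+\delta h<U_*$ throughout $\Omega$, so $\beta_\delta$ is admissible. The mean value property in $\zeta$ shows that $k_j\alpha\in\mathcal M(\overline V)$. By (a), $k_j\alpha$ is admissible for large $j$. ∎

## 5. Polynomials on the bidisc

Put $Z(s)=(2^{-s},3^{-s})$ and $\gamma(t)=Z(it)$. The curve $\gamma$ is injective and equidistributed in $\mathbb T^2$. The next lemma is what allows the limit function to be entire.

**Lemma 9.** *For each $R>0$ there is a constant $C_R$ with the following property. Let $g$ be entire. Suppose that $|g|<\varepsilon$ on the rectangle $0\le\operatorname{Re}s\le R+1$, $|\operatorname{Im}s|\le R+2$, and that $|g'|,|g''|<\varepsilon$ on its left side. Then there is a polynomial $Q$ on $\mathbb C^2$ with $Q(0)=0$ and*
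$$|Q|\le C_R\varepsilon\ \text{ on }\overline{\mathbb D}^2,\qquad |g-Q\circ Z|\le C_R\varepsilon\ \text{ on }D=\{|s|\le R\}.$$

*Proof.* Implied constants depend only on $R$. Since $\log3/\log2$ is irrational, there is a polynomial $b(x)=\sum_l b_lx^l$ with $b(1)=1$ such that $b(3^{-s})$ vanishes at every nonzero root of $1-2^{-s}$ in the strip $|\operatorname{Im}s|\le2R+4$. In that strip, the only pole of
$$\Gamma(s)=\frac{(\log2)\,b(3^{-s})}{1-2^{-s}}$$
is a simple pole at $0$ with residue $1$.

Let $X=\overline{\mathbb C_+}\cup D$. Let $\mathcal P$ be the closure in $C_b(X)$ of the polynomials in $2^{-s}$ and $3^{-s}$. The map $\xi\mapsto\Gamma(\cdot-\xi)\in C_b(X)$ is holomorphic on the connected open set
$$Y=\{\operatorname{Re}\xi<0,\ |\operatorname{Im}\xi|<R+3\}\setminus D.$$
For $\operatorname{Re}\xi<-R$ its values lie in $\mathcal P$, by the geometric series. By the identity theorem in $C_b(X)/\mathcal P$, they lie in $\mathcal P$ for all $\xi\in Y$.

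Choose $0<\delta<1$ so that the hypotheses on $g$ remain valid when the left side of the rectangle is moved to $\operatorname{Re}s=-\delta$. Fix $\theta\in C_c^\infty(-R-2,R+2)$ equal to $1$ on $[-R-1,R+1]$. For $\operatorname{Re}s\ge0$, put
$$q(s)=\frac1{2\pi}\int\theta(t)\,g(-\delta+it)\,\Gamma(s+\delta-it)\,dt.$$
Expand $\Gamma$ in a geometric series. For $n=2^j3^l$, the coefficient of $n^{-s}$ in $q$ is
$$\frac{\log 2}{2\pi}\,b_l\,n^{-\delta}\int\theta(t)\,g(-\delta+it)\,n^{it}\,dt=O\big(\varepsilon(1+j)^{-2}\big),$$
where we integrate by parts twice if $j\ge1$. Only finitely many $l$ occur, so $q=O(\varepsilon)$ on $\overline{\mathbb C_+}$.

Let $\Sigma$ be the boundary of the square $[-R-1,R+1]^2$, oriented clockwise. View the integral defining $q$ as a contour integral in $\xi=-\delta+it$. By Cauchy's theorem, the portion $|t|\le R+1$ can be replaced by the part of $\Sigma$ to the left of $\operatorname{Re}\xi=-\delta$. The new contour is a compact subset of $Y$, so the new formula extends $q$ to an element of $\mathcal P$.

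For $s\in D$ we have
$$g(s)=\frac1{2\pi i}\int_\Sigma g(\xi)\,\Gamma(s-\xi)\,d\xi.$$
Thus $g(s)-q(s)$ involves only the remaining part of $\Sigma$ and the two segments $\xi=-\delta+it$, $R+1\le|t|\le R+2$. On these, $|g(\xi)|<\varepsilon$ and $\Gamma(s-\xi)=O(1)$. So $g-q=O(\varepsilon)$ on $D$.

Finally, approximate $q$ within $\varepsilon$ on $X$ by $Q\circ Z$, with $Q$ a polynomial. By density of $\gamma$ and the maximum principle, $Q=O(\varepsilon)$ on $\overline{\mathbb D}^2$. Subtract $Q(0)$. ∎

A *field* over a polynomial $F$ is a function
$$H(\tau,\zeta)=F(\tau)+\sum_{j=1}^dc_j(\tau)\zeta^j\quad\text{on }\mathbb T^2\times\overline{\mathbb D},\qquad c_j\in C^\infty(\mathbb T^2).$$
Let $\nu_F$ and $\nu_H$ be the distributions of $F$ on $\mathbb T^2$ and of $H$ on $\mathbb T^3$.

Let $\lambda$ be the multiple of Lebesgue measure with $\lambda(I_T)=T$, and put $I_{S,T}=\{t\in I_T:|t|\ge S\}$. Let $M_{S,T}(F)$ be the image of $\lambda|_{I_{S,T}}$ under $F\circ\gamma$. Let $M_{S,T}(H)$ be the image of $\lambda|_{I_{S,T}}\otimes m$ under $(t,\zeta)\mapsto H(\gamma(t),\zeta)$. Both measures have mass $T-S$.

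Call $F$ *good* if it is nonconstant, $F(0)=a$, $F(\overline{\mathbb D}^2)\subset\Omega$, and $\nu_F$ is admissible. Then $\nu_F$ is nonatomic. For small $r>0$ the polynomial $a+rz_1$ is good, since its potential is $\max(\ell,\log r)$.

We note one consequence of the mean value property. Suppose that $F(0)=a$ and that a compact set $L\subset\Omega$ contains $F(\overline{\mathbb D}^2)$. Then $\nu_F\in\mathcal M(L)$. If $L$ also contains the range of a field $H$ over $F$, then $\nu_H\in\mathcal M(L)$.

**Lemma 10.** *Let $F$ be good, and let $H$ be a field over $F$ with values in $\Omega$ and with $\nu_H$ admissible. For large $N$ there are good polynomials $G_N$ such that, as $N\to\infty$:*

1. *$G_N\to F$ locally uniformly in $\mathbb D^2$;*
2. *$\nu_{G_N}\to\nu_H$;*
3. *$T^{-1}\|M_{S,T}(G_N)-M_{S,T}(H)\|\to0$, uniformly for $T\ge1$ and $0\le S\le T$.*

*If all $c_j(\gamma(t))$ vanish for $|t|\le R+2$, we can also arrange that*

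4. *$G_N\circ Z\to F\circ Z$ uniformly on $|s|\le R$.*

*Proof.* For $l\in\mathbb Z^2$ write $|l|=\max(|l_1|,|l_2|)$. Put $G_N=F+P_N$, where
$$P_N(z)=\sum_{j=1}^d(z_1z_2)^{2Nj}\sum_{|l|\le N}\widehat c_j(l)z^l.$$
This is a polynomial, and $|P_N(z)|\le C|z_1z_2|^N$ on $\overline{\mathbb D}^2$. So $G_N(0)=a$ and assertion 1 holds.

Write $z_i=e^{-x_i}\tau_i$ with $x_i\ge0$ and $\tau_i\in\mathbb T$. Put $x=x_1+x_2$ and $\zeta=(z_1z_2)^{2N}$. For $|l|\le N$,
$$e^{-2Nx}\,|e^{-l_1x_1-l_2x_2}-1|\le|l|\,xe^{-Nx}\le|l|/N.$$
Since $\sum_l|l|\,|\widehat c_j(l)|<\infty$, we obtain, uniformly in $z$,
$$P_N(z)=\sum_jc_j(\tau)\zeta^j+O(1/N). \tag{5}$$
If $x\le N^{-1/2}$, this gives $G_N(z)=H(\tau,\zeta)+o(1)$. Otherwise $G_N(z)=F(z)+o(1)$. So for large $N$, all the sets $G_N(\overline{\mathbb D}^2)$ lie in one compact subset of $\Omega$.

For $\Phi\in C(\mathbb T^3)$, put
$$\Psi_N(\tau)=\Phi(\tau,(\tau_1\tau_2)^{2N})-\int\Phi(\tau,\zeta)\,dm(\zeta).$$
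If $\Phi$ is a trigonometric polynomial, then $\int\Psi_N\,dm_2=0$ for large $N$, and the integral of $\Psi_N\circ\gamma$ over any interval is $O(1/N)$, uniformly in the interval. By approximation,
$$\int\Psi_N\,dm_2\to0,\qquad \sup_{T\ge1,\ 0\le S\le T}\frac1T\Big|\int_{I_{S,T}}\Psi_N\circ\gamma\,d\lambda\Big|\to0,$$
uniformly for $\Phi$ in any compact subset of $C(\mathbb T^3)$. Apply this to $\Phi=\varphi\circ H$ with $|\varphi|\le1$ and $\operatorname{Lip}\varphi\le1$, and use (5) on $\mathbb T^2$. This proves assertions 2 and 3. By Lemma 8(a), $G_N$ is good for large $N$.

Now suppose that $c_j(\gamma(t))=0$ for $|t|\le R+2$. By (5), $P_N\circ Z\to0$ uniformly on the rectangle of Lemma 9. On its left side,
$$P_N(\gamma(t))=-\sum_j6^{-2iNjt}\sum_{|l|>N}\widehat c_j(l)\gamma(t)^l.$$
The first two derivatives of this expression tend uniformly to zero, because the $\widehat c_j$ decay rapidly. Lemma 9 gives polynomials $Q_N$ with $Q_N(0)=0$ such that $Q_N\to0$ uniformly on $\overline{\mathbb D}^2$ and $(P_N-Q_N)\circ Z\to0$ uniformly on $|s|\le R$. Replacing $G_N$ by $G_N-Q_N$ gives assertion 4 and preserves the other conclusions. ∎

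The next lemma lets us use one kernel on an arc of $\gamma$ and a different kernel on almost all of the torus.

**Lemma 11.** *Let $F$ be good, and let $k,\kappa$ be kernels on $\Omega$ with $\kappa\nu_F$ admissible. Let $S\ge1$, let $\eta>0$, and let $\rho:\mathbb T^2\to[0,1]$ be smooth. There is a field $H$ over $F$, with values in $\Omega$, such that:*

1. *$H(\gamma(t),\zeta)=k\big(F(\gamma(t)),\rho(\gamma(t))\zeta\big)$ for $|t|\le S$;*
2. *$\nu_H$ is admissible and $\|\nu_H-\kappa\nu_F\|\le\eta$;*
3. *$\|M_{S,T}(H)-\kappa M_{S,T}(F)\|\le\eta T$ for every $T\ge S$.*

*Proof.* The compact null set $\gamma([-S,S])$ has a closed neighbourhood $W$ with $m_2(W)<\eta/2$. By equidistribution,
$$\lambda\{t\in I_{S,T}:\gamma(t)\in W\}\le\eta T/2 \tag{6}$$
for all $T$ beyond some $T^*\ge S$. As $W$ shrinks to $\gamma([-S,S])$, the left side of (6) at $T=T^*$ tends to zero, because $\gamma$ is injective. After shrinking $W$, we may therefore assume (6) for all $T\ge S$.

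Choose smooth $\rho_1,\rho_2:\mathbb T^2\to[0,1]$ with disjoint supports, such that $\rho_1=1$ on $\gamma([-S,S])$ and $\rho_2=1$ outside $W$. Put
$$H=k(F,\rho\rho_1\zeta)+\kappa(F,\rho_2\zeta)-F.$$
Assertion 1 holds. Since $H=\kappa(F,\zeta)$ outside $W$, both norm estimates follow.

The range of $H$ lies in the compact set
$$L=k\big(F(\overline{\mathbb D}^2)\times\overline{\mathbb D}\big)\cup\kappa\big(F(\overline{\mathbb D}^2)\times\overline{\mathbb D}\big)\subset\Omega,$$
which does not depend on $\eta$. Both $\nu_H$ and $\kappa\nu_F$ belong to $\mathcal M(L)$. We may decrease $\eta$ at the outset, so Lemma 8(a) makes $\nu_H$ admissible. ∎

## 6. The constructions

We use an elementary fact. A bounded sequence $(x_n)$ in a Hilbert space converges in norm if
$$|\langle x_{n+1}-x_n,x_j\rangle|\le2^{-n}\qquad(j\le n). \tag{7}$$
Indeed, for $r>n$ we have $\|x_r-x_n\|^2=\|x_r\|^2-\|x_n\|^2+O(2^{-n})$. This shows first that the norms converge, and then that the sequence is Cauchy.

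The polynomials $G_N$ of Lemma 10 are uniformly bounded and converge to $F$ locally uniformly. Hence $G_N\to F$ weakly in $L^2(\mathbb T^2)$, and $G_N\circ\gamma\to F\circ\gamma$ weakly in $L^2(dt/(1+t^2))$. In an inductive construction we can therefore impose (7) in both spaces by taking $N$ large at each step.

### Sufficiency in Theorem 1

Assume (A), (B) and (C), and take $\Omega=\Omega_\nu$. There is a sequence $(\mu_n)_{n\ge0}$ in $K$ whose set of limit points is $K$ and for which $\|\mu_{n+1}-\mu_n\|\to0$. To obtain one, for $j=1,2,\dots$ in turn, visit every point of a finite $1/j$-net of $K$ by steps in $K$ of length less than $1/j$. This is possible because $K$ is connected.

Put $\varepsilon_n=2^{1-n}$. We construct good polynomials $F_n$, numbers $T_n\ge1$ and kernels $k_n$ such that
$$\|\nu_{F_n}-\nu\|\le\varepsilon_n,\qquad \|k_nM_{T_n,T}(F_n)-(T-T_n)\mu_n\|\le\varepsilon_nT\quad(T\ge T_n). \tag{8}$$
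Start with $F_0=a+rz_1$, $T_0=1$ and $k_0(w,\zeta)=w$. Then (8) holds because $\varepsilon_0=2$.

**The inductive step.** Suppose stage $n$ is complete, and write $\varepsilon=\varepsilon_{n+1}$. Two applications of Lemma 8(b) give kernels $\kappa$ and $k_{n+1}$ such that $\kappa\nu_{F_n}$ is admissible and
$$\|\kappa\nu_{F_n}-\nu\|<\varepsilon,\qquad\|k_{n+1}\kappa\nu_{F_n}-\mu_{n+1}\|<\varepsilon/4.$$
By equidistribution, $T^{-1}M_{0,T}(F_n)\to\nu_{F_n}$. So we can choose $S=T_{n+1}\ge(n+5)T_n$ with
$$\|k_{n+1}\kappa M_{0,T}(F_n)-T\mu_{n+1}\|\le\varepsilon T/4\qquad(T\ge S).$$
Subtracting the case $T=S$ gives
$$\|k_{n+1}\kappa M_{S,T}(F_n)-(T-S)\mu_{n+1}\|\le\varepsilon T/2\qquad(T\ge S). \tag{9}$$

Choose a smooth $\rho:\mathbb T^2\to[0,1]$ with $\rho(\gamma(t))=0$ for $|t|\le T_n+2$ and $\rho(\gamma(t))=1$ for $T_n+3\le|t|\le S$. These conditions concern disjoint compact subsets of $\mathbb T^2$. Apply Lemma 11 to $F_n,k_n,\kappa,S,\rho$, obtaining a field $H$. By its first assertion,
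$$\|M_{T_n,T}(H)-k_nM_{T_n,T}(F_n)\|\le6\qquad(T_n\le T\le S), \tag{10}$$
and the coefficients $c_j$ of $H$ vanish at $\gamma(t)$ for $|t|\le T_n+2$.

Apply Lemma 10 with $R=T_n$, and put $F_{n+1}=G_N$. First take $\eta$ small and then $N$ large. Since $k_{n+1}$ acts boundedly on signed measures, (9) and the two lemmas give (8) at stage $n+1$. For large $N$ we also have (7) for $(F_n)$ in $L^2(\mathbb T^2)$, together with
$$|F_{n+1}(Z(s))-F_n(Z(s))|\le2^{-n}\qquad(|s|\le T_n), \tag{11}$$
$$\|M_{T_n,T}(F_{n+1})-(T-T_n)\mu_n\|\le2\varepsilon_nT+6\qquad(T_n\le T\le T_{n+1}). \tag{12}$$
Here (12) follows from (8), (10) and assertion 3 of Lemma 10. This completes the induction.

**The limit.** By (7), the uniformly bounded polynomials $F_n$ converge in $L^2(\mathbb T^2)$ to some $F\in H^\infty(\mathbb D^2)$. By (8), $F$ has distribution $\nu$ on $\mathbb T^2$. So $f=F\circ Z$ belongs to $\mathscr H^\infty$ and $\nu_f=\nu$. It is nonconstant, since (A) excludes point masses. By (11), $F_n\circ Z$ converges locally uniformly in $\mathbb C$, so $f$ is entire.

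Define $M_{S,T}(f)$ using the values $f(it)$. By (11), $|f(it)-F_{n+1}(\gamma(t))|\le2^{-n}$ for $|t|\le T_{n+1}$. So (12) gives
$$\|M_{T_n,T}(f)-(T-T_n)\mu_n\|\le e_nT\qquad(T_n\le T\le T_{n+1}),$$
where $e_n=2\varepsilon_n+2^{-n}+6/T_n\to0$. For such $T$ and $n\ge1$, split $I_T$ at $|t|=T_{n-1}$ and $|t|=T_n$. We obtain
$$\|\mu_{f,T}-\mu_n\|\le\frac{2T_{n-1}}{T_n}+e_{n-1}+\|\mu_{n-1}-\mu_n\|+e_n.$$
The right side tends to zero. Hence $K_f$ is the set of limit points of $(\mu_n)$, which is $K$. ∎

### Proof of Theorem 2

Use $I_T=[-T,T]$. Take $\Omega=\mathbb D$ if $a=0$, and $\Omega=\mathbb D\setminus\{0\}$ otherwise. Put $\varphi(z)=1-|z|^2$. The function $u$ of Lemma 7(a) on $\Omega$ satisfies $0\le u\le\varphi$, so $u=0$ by (P2).

Start with any good $F_1$, and suppose $F_n$ is good. Since $u=0$, there is a kernel $k$ with
$$\int\varphi\,d\big(kM_{0,n}(F_n)\big)<2^{-n}.$$
By Lemma 8(b), there is a kernel $\kappa$ with $\kappa\nu_{F_n}$ admissible and $\|\kappa\nu_{F_n}-\nu\|<2^{-n}$. Apply Lemma 11 with $S=n$, $\rho=1$ and small $\eta$, and then apply Lemma 10. This gives a good $F_{n+1}$ with
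$$\|\nu_{F_{n+1}}-\nu\|<2^{-n},\qquad\int_{-n}^n\big(1-|F_{n+1}(\gamma(t))|^2\big)\,d\lambda(t)<2^{-n}. \tag{13}$$
We also impose (7), both for $(F_n)$ in $L^2(\mathbb T^2)$ and for $(F_n\circ\gamma)$ in $L^2(dt/(1+t^2))$.

As before, $F_n\to F$, and $f=F\circ Z\in\mathscr H^\infty$ is nonconstant with $\nu_f=\nu$. The functions $F_n\circ Z$ converge to $f$ boundedly and locally uniformly in $\mathbb C_+$. So the weak limit of $F_n\circ\gamma$, and hence its norm limit, is the boundary function of $f$. By (13), $|f(it)|=1$ almost everywhere. If $a\ne0$, each $F_n\circ Z$ omits $0$ in $\mathbb C_+$, and so does $f$ by Hurwitz's theorem. ∎

## 7. Proofs of the corollaries

**Corollary 3.** Necessity is trivial for constant $f$. Otherwise, $\int\log x\,d\alpha=U_{\nu_f}(0)>-\infty$ by (A), and $1\in\operatorname{supp}\alpha$ because $\|f\|_\infty=1$. Property (C) passes to continuous images. The inequality is (4) with $u(z)=\log\max(|z|,r)$.

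Conversely, lift $\alpha$ and $\mathcal K$ to a rotation invariant measure $\nu$ and a set $K$ of rotation invariant measures. Then $a=0$, and
$$U_\nu(w)=\int\log\max(x,|w|)\,d\alpha(x)$$
is finite and continuous. It is at least $\log|w|$, with strict inequality exactly when $|w|<1$. So (A) holds, $\Omega_\nu=\mathbb D$, and $\omega_\nu=m$. The hypotheses give $U_\nu\le U_\mu\le\log^+|w|=U_m$ for $\mu\in K$. Theorem 1 applies and gives an entire $f$. ∎

**Corollary 4.** (a) Necessity follows from (4) with $u(z)=|z|^p$. For sufficiency, choose $r\in(0,1)$ with $r^p<b_0$, and put $\beta_x=(1-x)\delta_r+x\delta_1$. There are $0<x_0\le x_1\le x_2\le1$ such that $\beta_{x_i}$ has $p$-th moment $b_i$. Apply Corollary 3 with $\alpha=\beta_{x_0}$ and $\mathcal K=\{\beta_x:x_1\le x\le x_2\}$.

(b) If $\nu=\omega_\nu$, then (B) forces $K_f=\{\nu\}$. Otherwise, Theorem 1 gives an $f$ with $\nu_f=\nu$ and $K_f=\{\omega_\nu\}$. Carlson's formula fails on the axis for this $f$, because
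$$\int|z|^2\,d(\omega_\nu-\nu)=\frac2\pi\int(U_{\omega_\nu}-U_\nu)\,dA>0.\qquad∎$$

**Corollary 5.** Use $I_T=[-T,T]$. Let $\nu$ be normalized area measure on $\mathbb D$, so that $U_\nu(\xi)=(|\xi|^2-1)/2$ in $\mathbb D$. Apply Theorem 1 with $K=\{(1-x)\nu+xm:0\le x\le1\}$. The resulting entire $f$ maps $\mathbb C_+$ into $\mathbb D$ and has $a_1=0$. For such functions, [4, Theorem 1.5] states that, for quasi-every $\xi\in\mathbb D$,
$$N_f(\xi,T)=\int\log\Big|\frac{\xi-z}{1-\bar\xi z}\Big|\,d\mu_{f,T}(z)-\log|\xi|+o(1).$$
All measures in $K$ are rotation invariant, so $\int\log|1-\bar\xi z|\,d\mu_{f,T}\to0$. Hence
$$N_f(\xi,T)=U_{\mu_{f,T}}(\xi)-\log|\xi|+o(1).$$
Apply (P1) along sequences on which $\mu_{f,T}$ tends to $m$ and to $\nu$. For quasi-every $\xi\in\mathbb D$ we get
$$\limsup_{T\to\infty} U_{\mu_{f,T}}(\xi)\ge0,\qquad\liminf_{T\to\infty} U_{\mu_{f,T}}(\xi)\le\frac{|\xi|^2-1}2.\qquad∎$$
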